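\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hom}{{\mathcal H}om}
\newcommand{\Fp}{{{\mathbf F}_p}}

\begin{document}

\title{On blow-ups and singular supports\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Saito's theorem that a constructible \'etale
sheaf on a regular scheme of finite type over a base $S$ in mixed
characteristic has an $S$-saturated singular support.
It rests on one observation: a failure of transversality along a regular
subscheme of codimension at least two is inherited by the blow-up along
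that subscheme. We also show by an example that the theorem is false
without the saturation.
\end{abstract}

The singular support of a constructible \'etale sheaf on a smooth variety
was constructed by Beilinson \cite{SS} by means of the Radon transform.
For a regular scheme $X$ over ${\mathbf Z}_{(p)}$, Saito \cite{ANT}
defined micro supports in the Frobenius--Witt cotangent bundle $FT^*X$.
He later introduced a version relative to a base scheme $S$ and carried
over Beilinson's method to show that the $S$-saturated singular support
$SS_S^{\rm sat}\F$ exists \cite[Theorem 2.4.12]{mix}.
We give in Theorem \ref{thmSS} a short proof of this result by blowing up.

The problem is to show that micro supports can be intersected.
A morphism $h\colon W\to X$ determines at each point $w$ a subspace
$K_h(w)$ of the cotangent space of $X$, the kernel of the pull-back.
Roughly speaking, a micro support is a closed conical subset that contains
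a non-zero vector of $K_h(w)$ whenever $h$ fails to be $\F$-transversal
at $w$. When $K_h(w)$ is a line, this requirement passes to intersections.
A remark of this kind underlies the weak singular support in
\cite[1.5]{SS}.

Ooe and Takeuchi \cite[Section 2]{OT} recently showed that it is enough to
consider lines, and deduced the existence of the absolute singular support.
They embed $W$ in a smooth $X$-scheme $M$, with codimension $r$ say, and
pass to the universal hypersurface in ${\mathbf P}^{r-1}_M$ given by the
equations of $W$. This is the closest earlier work. Their theorem does not
concern the relative notion, but their argument extends to it by Lemma
\ref{lmsat} below. The plan of reducing to codimension one and the
comparison of kernels (\ref{eqker}) are due to them.

What is new here is the reduction itself. We replace $W$ by the blow-up
$g\colon M'\to M$ along $W$, which has codimension $r-1$ in
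${\mathbf P}^{r-1}_M$. If $r\geqq 2$, the constant sheaf on $W$ is, up to
shift and twist, a direct summand of the cone of $\Lambda\to g_*\Lambda$.
It follows formally that $W\to X$ is $\F$-transversal if $M'\to X$ is.
Repeating this brings us to codimension one.

The proof in \cite{OT} transfers the transversality from $X$ to $M$ and to
${\mathbf P}^{r-1}_M$, translates it into a property of open complements,
checks that the universal hypersurface is regular and that its complement
is an affine space bundle, and descends along this bundle by homotopy
invariance. These steps are replaced here by Lemma \ref{lmbl} and an
induction on $r$, and the only geometry needed is the textbook description
of a blow-up. Compared with \cite{mix}, we dispense with the Radon and
Legendre transforms, the reduction to projective spaces, the functoriality
of micro supports, the absolute purity and the excellence of $S$.
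No result of \cite{mix} or \cite{OT} is used. The Radon transform gives in
addition a description of $SS_S^{\rm sat}\F$ on a projective space
\cite[Corollary 2.4.11]{mix}, which we do not discuss.

In Section \ref{str}, we prove the lemma on blow-ups, recall what is needed
on $FT^*X$ and carry out the reduction to codimension one.
In Section \ref{sSms}, we recall the relative definitions and prove the
theorem. We end with an example where the unsaturated variant $SS_S\F$ does
not exist. Its existence was left open in \cite[Section 2.4]{mix}.

\tableofcontents

\bigskip

All schemes are noetherian, and $\Lambda$ denotes a finite field whose
characteristic is invertible on them. A {\em sheaf} on $X$ means an object
of $D^+(X,\Lambda)$, and a {\em constructible} sheaf means an object of
$D^b_c(X,\Lambda)$. All functors are derived. Geometric points have
algebraically closed fields of definition, and a neighborhood of a
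geometric point means a Zariski open neighborhood of its image.

\section{Transversality}\label{str}

\subsection{$\F$-transversality and blow-up}

Let $h\colon W\to X$ be separated and of finite type, and let $\F$ be a
sheaf on $X$. The projection formula and the counit give a morphism
$h_!(h^*\F\otimes h^!\Lambda)\simeq \F\otimes h_!h^!\Lambda\to \F$.
We write its adjoint as
$$c_h\colon h^*\F\otimes h^!\Lambda\to h^!\F.$$
It is compatible with restriction to open subschemes of $W$.

\begin{df}\label{dfF}
{\rm (cf.~\cite[Definition 1.1.6]{mix})}
The morphism $h$ is called $\F$-transversal when $c_h$ is an isomorphism.
A morphism of finite type is called $\F$-transversal at a point $w$ of its
source when its restriction to some affine neighborhood of $w$ is
$\F$-transversal.
\end{df}

The second definition makes sense since a morphism with affine source is
separated. The points at which a morphism is $\F$-transversal form an open
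subset. A smooth morphism is $\F$-transversal at every point, by the
Poincar\'e duality \cite[Th\'eor\`eme 3.2.5]{PD}.

\begin{lm}\label{lmbl}
Let $v\colon M\to X$ be a smooth separated morphism of finite type and
$\F$ be a sheaf on $X$. Let $i\colon W\to M$ be a regular closed immersion
of codimension $r\geqq 2$ and $g\colon M'\to M$ be the blow-up along $W$.
If $vg$ is $\F$-transversal, then so is $vi$.
\end{lm}

The morphism $\theta$ in the proof is a standard one; compare
\cite[Proposition 5.4.14]{KS} and \cite[Lemma 1.1.3]{ANT}.

\begin{proof}
For $\K\in D^b(M,\Lambda)$, consider the composition
$$\theta(\K)\colon
v^*\F\otimes \Hom(\K,v^!\Lambda)
\to \Hom(\K,v^*\F\otimes v^!\Lambda)
\overset{c_v}\longrightarrow \Hom(\K,v^!\F).$$
This is a morphism of triangulated functors. Hence the class of those $\K$
for which $\theta(\K)$ is an isomorphism is stable under cones, shifts and
direct summands. It is also stable under Tate twists.

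We claim that, for a proper morphism $b\colon N\to M$, the morphism
$\theta(b_*\Lambda)$ is identified with $b_*(c_{vb})$. For a sheaf
${\mathcal A}$ on $M$, the cup product
$\cup\colon b_*b^!{\mathcal A}\otimes b_*\Lambda\to b_*b^!{\mathcal A}$
followed by the counit
$\varepsilon\colon b_*b^!{\mathcal A}\to {\mathcal A}$
defines the duality isomorphism
$\delta\colon b_*b^!{\mathcal A}\to \Hom(b_*\Lambda,{\mathcal A})$
\cite[Proposition 3.1.10]{PD}. Let $\varphi$ denote $b_*(c_{vb})$ with its
source rewritten by the projection formula. The claim is that the diagram
$$\begin{CD}
v^*\F\otimes b_*b^!v^!\Lambda @>{\varphi}>> b_*b^!v^!\F\\
@V{1\otimes\delta}VV @VV{\delta}V\\
v^*\F\otimes \Hom(b_*\Lambda,v^!\Lambda)
@>{\theta(b_*\Lambda)}>> \Hom(b_*\Lambda,v^!\F)
\end{CD}$$
commutes. The morphism $\varphi$ commutes with the cup product by
$b_*\Lambda$. Moreover
$\varepsilon\circ\varphi=c_v\circ(1\otimes\varepsilon)$, since both sides
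correspond, by the adjunction $(v_!,v^!)$ and the projection formula, to
the morphism $\F\otimes (vb)_!(vb)^!\Lambda\to\F$ given by the counit.
Thus
$$\varepsilon\circ\cup\circ(\varphi\otimes 1)
=c_v\circ(1\otimes\varepsilon)\circ(1\otimes\cup),$$
and these are the pairings that define the two compositions in the diagram.
This proves the claim.

The exceptional divisor $\pi\colon g^{-1}(W)\to W$ is a projective space
bundle of relative dimension $r-1$, so that
$\pi_*\Lambda\simeq\bigoplus_{k=0}^{r-1}\Lambda(-k)[-2k]$
\cite[Th\'eor\`eme 2.2.1]{J}. Since $g$ is an isomorphism outside $W$, the
proper base change theorem gives a distinguished triangle
\begin{equation}
\Lambda\to g_*\Lambda\to
\bigoplus_{k=1}^{r-1}i_*\Lambda(-k)[-2k]\to.
\label{eqbl}
\end{equation}
Now $\theta(\Lambda)=c_v$ is an isomorphism because $v$ is smooth, and
$\theta(g_*\Lambda)=g_*(c_{vg})$ is an isomorphism by assumption.
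By (\ref{eqbl}) and $r\geqq2$, so is $\theta(i_*\Lambda)=i_*(c_{vi})$.
As $i$ is a closed immersion, $c_{vi}$ is an isomorphism.
\end{proof}

\subsection{$C$-transversality}

From now on, $p$ is a prime number and $S$ is a regular noetherian
${\mathbf Z}_{(p)}$-scheme subject to the following condition:

\medskip\noindent
(F) The scheme $(S_\Fp)_{\rm red}$ is of finite type over a field $k$ of
characteristic $p$ with $[k:k^p]<\infty$.

\medskip\noindent
By a {\em regular $S$-scheme} we mean a regular scheme of finite type over
$S$. Morphisms between them are taken over $S$.

On a regular $S$-scheme $X$, the Frobenius--Witt differentials $\omega(t)$
of local functions $t$ generate a locally free
${\mathcal O}_{X_\Fp}$-module $F\Omega^1_X$ of finite rank
\cite[Theorem 3.4]{FW}. The associated vector bundle on $X_\Fp$ is $FT^*X$.
For a geometric point $x$ of $X_\Fp$, we regard the fiber $FT^*_xX$ as a
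vector space over the field of $x$. For a closed subset $C\subset FT^*X$,
we write $C_x\subset FT^*_xX$ for the set of vectors lying in $C$.
The subset $C$ is {\em conical} if it is stable under ${\mathbf G}_m$.

For a morphism $h\colon W\to X$ of regular $S$-schemes and a geometric
point $w$ of $W_\Fp$ with image $x$, we put
$$K_h(w)={\rm Ker}(h^*\colon FT^*_xX\to FT^*_wW).$$
We use two facts on these kernels. In the second, $F^*$ denotes the
pull-back by the Frobenius.

\medskip\noindent
(a) \cite[Proposition 2.3]{FW}
If $h$ is a closed immersion defined by $t_1,\ldots,t_r$, then $K_h(w)$ is
spanned by $\omega(t_1),\ldots,\omega(t_r)$.

\medskip\noindent
(b) \cite[Proposition 2.10]{FW}
We have $K_h(w)=0$ if and only if $h$ is smooth at $w$. In this case, there
is a functorial exact sequence
$$0\to FT^*_xX\to FT^*_wW\to F^*T^*_w(W/X)\to 0.$$

\begin{df}\label{dfC}
{\rm (\cite[Definition 1.3.5]{mix})}
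Let $C\subset FT^*X$ be closed and conical. The morphism $h$ is called
$C$-transversal at $w$ when $K_h(w)\cap C_x\subset\{0\}$. It is called
$C$-transversal when this holds at every geometric point of $W_\Fp$.
\end{df}

\begin{lm}\label{lmopen}
{\rm (cf.~\cite[1.2]{SS})}
If $h$ is $C$-transversal at $w$, then its restriction to some affine
neighborhood of $w$ is $C$-transversal.
\end{lm}

\begin{proof}
The vectors of $C\times_XW$ killed by $h^*$ form a closed conical subset of
$FT^*X\times_XW$. Its projectivization is proper over $W$ and hence has a
closed image. The morphism $h$ is $C$-transversal exactly at the geometric
points of $W_\Fp$ outside this image.
\end{proof}

\subsection{Reduction to codimension one}

\begin{pr}\label{prline}
{\rm (cf.~\cite[Lemma 2.5]{OT})}
Let $h\colon W\to X$ be a morphism of regular $S$-schemes and $\F$ be a
sheaf on $X$. Let $w$ be a geometric point of $W_\Fp$ at which $h$ is not
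$\F$-transversal. Then there exist a morphism $h'\colon W'\to X$ of regular
$S$-schemes and a geometric point $w'$ of $W'$ with $h'(w')=h(w)$
satisfying the following conditions:

{\rm (1)} $h'$ is not $\F$-transversal at $w'$.

{\rm (2)} $K_{h'}(w')$ is a line contained in $K_h(w)$.
\end{pr}

\begin{proof}
After shrinking $W$ around $w$, we write $h=vi$ with $v\colon M\to X$
smooth and $i\colon W\to M$ a closed immersion. We argue by induction on
the codimension $r$ of $W$ in $M$ at $w$. Since $M$ and $W$ are regular,
we may shrink $M$ so that it is affine and $i$ is a regular immersion of
codimension $r$ defined by functions $t_1,\ldots,t_r$.

Suppose $r\leqq 1$. Since $v^*$ is injective by (b), we have
$\dim K_h(w)\leqq 1$ by (a). If $K_h(w)$ were $0$, then $h$ would be smooth
at $w$ by (b), and hence $\F$-transversal at $w$. Thus we may take
$(h',w')=(h,w)$.

Suppose $r\geqq 2$ and let $g\colon M'\to M$ be the blow-up along $W$.
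The scheme $M'$ is regular \cite[Theorem 8.1.19]{Liu}. It is the closed
subscheme of ${\mathbf P}^{r-1}_M$, of codimension $r-1$, defined by
$t_jT_k=t_kT_j$, and we have a cartesian diagram
$$\begin{CD}
{\mathbf P}^{r-1}_W@>e>> M'\\
@V{\pi}VV @VVgV\\
W@>i>> M.
\end{CD}$$
Let $B\subset M'$ be the closed subset of points at which $vg$ is not
$\F$-transversal. Its image $g(B)$ is closed, and Lemma \ref{lmbl} applied
to the complement of $g(B)$ in $M$ shows that $h$ is $\F$-transversal
outside $g(B)$. Hence $w$ lies in $g(B)$. The inverse image of $B$ in the
geometric fiber ${\mathbf P}^{r-1}_w$ is therefore closed and non-empty,
and contains a rational point $w_1$. Since $\pi$ is smooth, (b) gives
\begin{equation}
K_{vg}(w_1)\subset K_{vge}(w_1)=K_{h\pi}(w_1)=K_h(w).
\label{eqker}
\end{equation}
As $M'$ has codimension $r-1$ in the smooth $X$-scheme
${\mathbf P}^{r-1}_M$, the induction hypothesis applies to $(vg,w_1)$.
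By (\ref{eqker}), the pair $(h',w')$ that it provides satisfies (1) and (2).
\end{proof}

\section{$S$-micro support}\label{sSms}

Let $X$ be a regular $S$-scheme. A {\em test pair} $(h,f)$ on $X$ consists
of separated morphisms $h\colon W\to X$ and $f\colon W\to Y$ of regular
$S$-schemes, with $Y$ smooth over $S$. The product $Z=X\times_SY$ is then
smooth over $X$ and hence is a regular $S$-scheme. We identify the pair
with the separated morphism $(h,f)\colon W\to Z$. For a geometric point $w$
of $W_\Fp$, its images in $X$, $Y$, $Z$ and $S$ are denoted by $x$, $y$,
$z$ and $s$.

\subsection{$C$-acyclicity over $S$}

\begin{df}\label{dfCacyc}
{\rm (\cite[Definitions 2.1.1, 2.1.8]{mix})}
Let $C\subset FT^*X$ be closed and conical.

{\rm 1.}
A test pair $(h,f)$ is called $C$-acyclic over $S$ when, for every
geometric point $w$ of $W_\Fp$, every $\xi\in C_x$ and every
$\eta\in FT^*_yY$, we have
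$$h^*\xi+f^*\eta=0\ \text{ in }FT^*_wW
\quad\Longrightarrow\quad
{\rm pr}_1^*\xi+{\rm pr}_2^*\eta=0\ \text{ in }FT^*_zZ.$$

{\rm 2.}
The subset $C$ is called $S$-saturated when it is stable under translation
by $FT^*S\times_SX$.
\end{df}

The next lemma develops the reformulation given after
\cite[Definition 2.1.1]{mix}.

\begin{lm}\label{lmsat}
Let $Y$ be smooth of finite type over $S$ and put $Z=X\times_SY$.
To each $S$-saturated closed conical subset $C\subset FT^*X$ one can attach
a closed conical subset $\widetilde C\subset FT^*Z$ so that the following
hold.

{\rm 1.}
The assignment $C\mapsto\widetilde C$ commutes with arbitrary intersections.

{\rm 2.}
A test pair $(h,f)\colon W\to Z$ is $C$-acyclic over $S$ if and only if it
is $\widetilde C$-transversal.
\end{lm}

\begin{proof}
Consider the morphism of vector bundles
$$\sigma={\rm pr}_1^*+{\rm pr}_2^*\colon
(FT^*X\times_XZ)\oplus(FT^*Y\times_YZ)\to FT^*Z.$$
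By (b), at each geometric point $z$ of $Z_\Fp$ we have a commutative
diagram with exact rows
$$\begin{CD}
0@>>> FT^*_sS@>>> FT^*_yY@>>> F^*T^*_y(Y/S)@>>>0\\
@. @VVV @VVV @VV{\simeq}V @.\\
0@>>> FT^*_xX@>>> FT^*_zZ@>>> F^*T^*_z(Z/X)@>>>0.
\end{CD}$$
Hence $\sigma$ is surjective and its kernel is the antidiagonal image of
$FT^*S\times_SZ$. Since $C$ is $S$-saturated, the closed conical subset
$\{(\xi,\eta)\mid\xi\in C\}$ is stable under this kernel. As $\sigma$ is
locally the projection onto a direct summand, there is a unique closed
conical subset $\widetilde C\subset FT^*Z$ such that
$$\sigma^{-1}(\widetilde C)=\{(\xi,\eta)\mid\xi\in C\}.$$
The uniqueness implies 1. Assertion 2 follows from
$\widetilde C_z=\sigma(C_x\times FT^*_yY)$ and
$(h,f)^*\sigma(\xi,\eta)=h^*\xi+f^*\eta$.
\end{proof}

\subsection{$S$-singular support}

The definition below refers to a class of auxiliary sheaves
\cite[Definitions 1.4.1, 1.6.1, 1.6.3]{mix}. A constructible sheaf $\G$ on
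a regular $S$-scheme $Y$ is {\em micro supported} on a closed conical
subset $D\subset FT^*Y$ when $D$ contains the $0$-section over
${\rm supp}\,\G\cap Y_\Fp$ and every separated $D$-transversal morphism
$V\to Y$ of regular $S$-schemes is $\G$-transversal at all points of
$V_\Fp$. For $Y$ smooth over $S$, the sheaf $\G$ is {\em $S$-acyclic} when
such a $D$ can be chosen to contain no non-zero vector of
$FT^*S\times_SY$. No property of these sheaves will be needed in the proof
of the theorem.

\begin{df}\label{dfSS}
{\rm (\cite[Definitions 2.2.1, 2.3.1, 2.4.1]{mix})}
Let $\F$ be a constructible sheaf on $X$.

{\rm 1.}
A test pair $(h,f)\colon W\to X\times_SY$ is called $\F$-acyclic over $S$
when it is $\F\boxtimes\G$-transversal at all points of $W_\Fp$, for every
$S$-acyclic constructible sheaf $\G$ on $Y$.

{\rm 2.}
The sheaf $\F$ is $S$-micro supported on a closed conical subset
$C\subset FT^*X$ when every test pair that is $C$-acyclic over $S$ is
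$\F$-acyclic over $S$.

{\rm 3.}
The $S$-saturated singular support $SS_S^{\rm sat}\F$ is the smallest
$S$-saturated closed conical subset on which $\F$ is $S$-micro supported,
if there is one. The $S$-singular support $SS_S\F$ is defined in the same
way without the saturation condition.
\end{df}

If $\F$ is $S$-micro supported on $C$, then it is so on every larger closed
conical subset. Hence 3 agrees with the formulation in \cite{mix}: for an
$S$-saturated $C$, the sheaf $\F$ is $S$-micro supported on $C$ if and only
if $SS_S^{\rm sat}\F\subset C$.

\begin{thm}\label{thmSS}
{\rm (\cite[Theorem 2.4.12]{mix} for excellent $S$)}
Let $S$ be a regular noetherian ${\mathbf Z}_{(p)}$-scheme satisfying
{\rm (F)}. Every constructible sheaf $\F$ on a regular scheme $X$ of finite
type over $S$ has an $S$-saturated singular support $SS_S^{\rm sat}\F$.
\end{thm}

\begin{proof}
Let $(C_\alpha)$ be the family of all $S$-saturated closed conical subsets
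of $FT^*X$ on which $\F$ is $S$-micro supported. Put
$C=\bigcap_\alpha C_\alpha$, an empty intersection being understood as
$FT^*X$. This is an $S$-saturated closed conical subset, and we have to
show that $\F$ is $S$-micro supported on it.

Let $u=(h,f)\colon W\to Z=X\times_SY$ be a test pair that is $C$-acyclic
over $S$, and let $\G$ be an $S$-acyclic constructible sheaf on $Y$.
Suppose that $u$ is not $\F\boxtimes\G$-transversal at a geometric point
$w$ of $W_\Fp$. By Proposition \ref{prline} applied to $\F\boxtimes\G$ on
$Z$, there are a morphism $u'\colon W'\to Z$ of regular $S$-schemes and a
geometric point $w'$ above $z=u(w)$ such that $u'$ is not
$\F\boxtimes\G$-transversal at $w'$ and $L=K_{u'}(w')$ is a line in
$K_u(w)$.

By Lemma \ref{lmsat}.2, the line $L$ is not contained in $\widetilde C_z$.
By Lemma \ref{lmsat}.1, it is not contained in $(\widetilde C_\alpha)_z$
for some $\alpha$. Since $\widetilde C_\alpha$ is conical, this means that
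$u'$ is $\widetilde C_\alpha$-transversal at $w'$. By Lemma \ref{lmopen},
we may replace $W'$ by an affine neighborhood of $w'$ and assume that $u'$
is $\widetilde C_\alpha$-transversal. The two components of $u'$ then form
a test pair, which is $C_\alpha$-acyclic over $S$ by Lemma \ref{lmsat}.2.
Since $\F$ is $S$-micro supported on $C_\alpha$, the morphism $u'$ is
$\F\boxtimes\G$-transversal at $w'$. This is a contradiction.
\end{proof}

The same argument on $X$ itself, without Lemma \ref{lmsat}, shows that the
closed conical subsets on which $\F$ is micro supported are stable under
intersection. This recovers \cite[Theorem A]{OT}.

If $FT^*S\times_SX\to FT^*X$ is zero, the saturation condition is empty and
Theorem \ref{thmSS} gives the existence of $SS_S\F$. In general, $SS_S\F$
does not exist.

\medskip\noindent
{\it Example.}
Let $S={\rm Spec}\,{\mathbf Z}_p$ and $X={\rm Spec}\,{\mathbf Z}_p[t]$.
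Let $i\colon S\to X$ be the $0$-section and $\F=i_*\Lambda$.
The fiber of $FT^*X$ at the point $o=(p,t)$ has the basis
$\omega(p),\omega(t)$, and the first vector comes from $FT^*S$
\cite[Corollary 2.4, Proposition 2.5]{FW}. For $a=0,1$, let $L_a$ be the
line in this fiber spanned by $\omega(t)+a\,\omega(p)$.

The sheaf $\F$ is $S$-micro supported on each $L_a$. Indeed, let $u=(h,f)$
be $L_a$-acyclic over $S$ and $w$ be a geometric point of $W_\Fp$.
If $w$ is not above $o$, then $\F\boxtimes\G$ vanishes near $u(w)$.
If $w$ is above $o$, then $\sigma$ maps $(L_a)_x\times FT^*_yY$ onto
$FT^*_zZ$, so that $K_u(w)=0$ and $u$ is smooth at $w$ by (b).
In both cases $u$ is $\F\boxtimes\G$-transversal at $w$ for every $\G$.

However, $\F$ is not $S$-micro supported on $L_0\cap L_1$, which consists
of the zero vector at $o$. The test pair $(i,1_S)$ is
$(L_0\cap L_1)$-acyclic over $S$ and the constant sheaf $\Lambda$ on $S$ is
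$S$-acyclic, while $c_i\colon\Lambda(-1)[-2]\to\Lambda$ is nowhere an
isomorphism. Hence $SS_S\F$ does not exist.

\end{document}
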